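# Connectedness of algebraic moment maps by reduction to rank one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a Hamiltonian action of a compact connected Lie group on a compact connected symplectic manifold, the moment map has connected level sets (Kirwan [Ki]). Knop [Kn5] found a counterpart of this fact for algebraic cotangent bundles. This note gives a short and elementary proof of his theorem.

Let $G$ be a connected reductive group, $X$ a smooth connected $G$-variety, and $Z=T^*_X$. Composing the moment map $\mu:Z\to\mathfrak g^*$ with the categorical quotient gives $\tilde\psi:Z\to\mathfrak g^*/\!/G$. This morphism may factor through a non-trivial finite map, which can disconnect its fibers. One therefore passes to the spectrum $L$ of the integral closure of $\tilde\psi^*\mathbb C[\mathfrak g^*]^G$ in $\mathbb C[Z]$ and factors $\tilde\psi$ as

$$Z\xrightarrow{\ \psi\ }L\xrightarrow{\ \eta\ }\mathfrak g^*/\!/G .\tag{1.1}$$

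By [Kn1], $L$ is the quotient of a vector space $\mathfrak a^*$ by the little Weyl group $W_X$. We recover this description in Lemma 6.1.

**1.1. Theorem** (Knop). *For every smooth connected $G$-variety $X$, every fiber of $\psi:T^*_X\to L=\mathfrak a^*/W_X$ is connected.*

The general fibers of $\psi$ are irreducible, so the issue is to pass to the special ones. This is not formal. The map $(a,b,c)\mapsto(a,b^2+ac)$ is flat and homogeneous with irreducible general fibers, but its fiber over $(0,1)$ is disconnected. The theorem also fails for general affine Hamiltonian varieties, by an example of Knop published in [Lo].

The proof in [Kn4, §6] and [Kn5] first treats homogeneous $X$. It makes the moment map proper on a partial compactification, built with equivariant resolution of singularities. It then combines the flatness of $\psi$ with the connectedness theorems of Zariski and Hartshorne. The general case is deduced from the local structure theorem.

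None of these tools is used here, and all $X$ are treated at once. Fix a Borel subgroup $B$. Every covector is conjugate to one in an affine space $A(x,\lambda)\subseteq T^*_{X,x}$, on which the moment map of $B$ equals a character $\lambda$ of $\mathfrak b$. We have to decide when two such spaces lie in the same connected component of a fiber. Instead of letting a general $\lambda$ tend to a special one, we apply a $\mathbb Q$-linear endomorphism of $\mathbb C$ to its coordinates. Such a map is not continuous, but it commutes with the Weyl group and preserves all subspaces spanned by characters. A calculation in $\mathfrak{sl}_2$ shows that it also preserves the connections we need.

**Remark:** Several ingredients are borrowed. Reduction to minimal parabolic subgroups goes back to Lusztig–Vogan [LV] and Matsuki [Ma]. The closest earlier work in method is [Kn3] (see also [KZ]), where it gives an action of the Weyl group on $B$-stable subvarieties, related to $W_X$ through conormal bundles. The two cases in §4 are a coarse form of the case distinction made there. Proposition 5.1 adapts the usual argument for the connectedness of Springer fibers. The logarithmic differentials in Proposition 5.2 come from [Kn2], and they play the role of the subvariety $E$ in the last section of [Kn5]. The $\mathbb Q$-linear maps are the device behind Chevalley's replicas [Ch]. What appears to be new is their use in place of a properness argument.

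**Notation:** The ground field $\mathbb C$ is any algebraically closed field of characteristic zero. We write $B=TU$ with $T$ a maximal torus and $U$ the unipotent radical, and $W$ for the Weyl group. Fraktur letters denote Lie algebras. A non-degenerate invariant symmetric form identifies $\mathfrak g^*$ with $\mathfrak g$ and $\mathfrak t^*$ with $\mathfrak t$, so that $\mathfrak b^\perp=\mathfrak u$. An *eigenfunction of weight $\chi$* on a $B$-variety is a rational function $f\neq0$ with $f(by)=\chi(b)f(y)$ for $b\in B$.

## 2. Components of the fibers

The moment map is given by $\langle\mu(\xi),\zeta\rangle=\xi(\zeta x)$ for $\xi\in T^*_{X,x}$ and $\zeta\in\mathfrak g$. Recall that $\mathfrak g^*/\!/G=\mathfrak t^*/W$. An element of a parabolic subalgebra has the same image in this quotient as its Levi component.

Since $Z$ is normal, $L$ is a normal variety, $\eta$ is finite, and $\mathbb C(L)$ is algebraically closed in $\mathbb C(Z)$. So $\psi$ is dominant, and its general fibers are irreducible of dimension $\dim Z-\dim L$.

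By a *component* we mean a connected component of a fiber of $\tilde\psi$. Components are $G$-stable because $G$ is connected, and $\psi$ is constant on them because $\eta$ is finite. We must show that each fiber of $\psi$ is a single component.

For $x\in X$ and $\lambda\in\mathfrak t^*$ put

$$A(x,\lambda):=\{\xi\in T^*_{X,x}\mid\mu(\xi)\in\lambda+\mathfrak u\}.\tag{2.1}$$

The condition prescribes the restriction of $\xi$ to $\mathfrak bx=\mathfrak b/\mathfrak b_x$. Thus $A(x,\lambda)$ is non-empty exactly when $\lambda$ lies in

$$\mathfrak a^*_x:=\{\lambda\in\mathfrak t^*\mid\lambda\perp\mathfrak b_x\}.\tag{2.2}$$

In that case we call $(x,\lambda)$ *admissible*. Then $A(x,\lambda)$ is an affine space inside the fiber of $\tilde\psi$ over $W\lambda$, and we write $[x,\lambda]$ for the component containing it. Since $G\mathfrak b=\mathfrak g$, every component is of this form.

We use two classical theorems.

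- (Sumihiro [Su]) Every point of a normal $G$-variety has a $G$-stable open neighborhood which embeds equivariantly into $\mathbb P(V)$ for a finite dimensional $G$-module $V$.
- (Rosenlicht [Ro]) If an algebraic group acts on an irreducible variety, then finitely many invariant rational functions separate the orbits in a dense open subset.

They yield the following well-known facts.

**2.1. Lemma.** *Let $Y\subseteq X$ be an irreducible, locally closed, $B$-stable subvariety. Let $\mathfrak a^*_Y\subseteq\mathfrak t^*$ be the span of the weights of its eigenfunctions.*

*i) There is a dense open subset $Y_0\subseteq Y$ such that $\mathfrak a^*_y=\mathfrak a^*_Y$ for all $y\in Y_0$, and such that $[y,\lambda]$ is independent of $y\in Y_0$ for each $\lambda\in\mathfrak a_Y^*$.*

*ii) If $Y$ is $G$-stable, then every eigenfunction on $Y$ is the restriction of an eigenfunction on $X$ of the same weight.*

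*Proof:* Embed a $G$-stable open subset of $X$ meeting $Y$ into $\mathbb P(V)$. Let $R$ be the homogeneous coordinate ring of the closure of $Y$. For $f\in\mathbb C(Y)$ choose $d$ such that $D=\{q\in R_d\mid qf\in R_d\}$ is non-zero.

If $f$ is an eigenfunction, then $D$ is $B$-stable. By Lie–Kolchin, $f$ is a quotient of two $B$-eigenvectors in $R_d$. For $G$-stable $Y$ these lift to eigenvectors in $\mathbb C[V]_d$ by complete reducibility. This proves *ii)*.

If $f$ is $U$-invariant, then $D$ is $U$-stable, so $f$ is a quotient of two elements of $R_d^U$. That space is spanned by $B$-eigenvectors. Hence the field $\mathbb C(Y)^U$ is generated by eigenfunctions.

Let $T_0\subseteq T$ be the identity component of the common kernel of their weights. It acts trivially on $\mathbb C(Y)^U$. By Rosenlicht's theorem, a general $y\in Y$ satisfies $ty\in Uy$ for general $t\in T_0$. So the image of $B_y$ in $T$ contains $T_0$, whence $\mathfrak a^*_y\subseteq\mathfrak a^*_Y$. Conversely, if an eigenfunction is regular and non-zero at $y$, then its weight is trivial on $B_y$. Finitely many weights span $\mathfrak a_Y^*$, so $\mathfrak a^*_y=\mathfrak a^*_Y$ on a dense open subset $Y_0$.

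Shrink $Y_0$ so that $\dim By$ is constant on it. Then $\bigcup_{y\in Y_0}A(y,\lambda)$ is a bundle of affine spaces over $Y_0$. It is connected and therefore lies in one component. ∎

For $Y=X$ we write $\mathfrak a^*:=\mathfrak a^*_X$, and we put $[\nu]:=[x,\nu]$ for $x\in X_0$ and $\nu\in\mathfrak a^*$.

## 3. Linked pairs: definition

Call a subspace of $\mathfrak t^*$ *rational* if it is spanned by characters of $T$. Each $\mathfrak a^*_x$ is rational: it is spanned by the characters which are trivial on the image of $B_x$ in $T$.

Let $\Theta$ be the set of $\mathbb Q$-linear maps $\mathbb C\to\mathbb C$. It acts on $\mathfrak t^*=\operatorname{Hom}(T,\mathbf G_m)\otimes_{\mathbb Z}\mathbb C$ by

$$\theta\Big(\sum c_i\chi_i\Big)=\sum\theta(c_i)\chi_i .\tag{3.1}$$

This action commutes with $W$ and preserves every rational subspace. In particular, if $(x,\lambda)$ is admissible, then so is $(x,\theta\lambda)$.

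An element $\lambda$ of a rational subspace $\mathfrak c$ is a *generator* of $\mathfrak c$ if $\Theta\lambda=\mathfrak c$. Let $\chi_1,\dots,\chi_r$ be a basis of $\mathfrak c$ consisting of characters, and choose $\mathbb Q$-linearly independent $c_1,\dots,c_r\in\mathbb C$. Then $\sum n_ic_i\chi_i$ is a generator for all positive integers $n_i$. Hence *the generators are Zariski dense in $\mathfrak c$*.

**Definition:** Two admissible pairs are *linked*, written $(x,\lambda)\sim(y,\lambda')$, if
$$[x,\theta\lambda]=[y,\theta\lambda']\quad\text{for all }\theta\in\Theta .$$

This is an equivalence relation. Linked pairs define the same component, so $\lambda'\in W\lambda$. For $b\in B$ we have $bA(x,\lambda)=A(bx,\lambda)$ for all $\lambda$, and therefore

$$(x,\lambda)\sim(bx,\lambda).\tag{3.2}$$

## 4. Linked pairs: the rank one case

Let $P\supset B$ be the parabolic subgroup attached to a simple root, with unipotent radical $P_u$ and Levi subgroup $M\supset T$. Write $\mathfrak m=\mathfrak t\oplus\mathbb Ce_+\oplus\mathbb Ce_-$ with root vectors $e_\pm$ and $e_+\in\mathfrak u$. Let $s\in M$ represent the simple reflection, so that $P=B\cup BsB$.

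**4.1. Lemma.** *Let $(x,\lambda)$ be admissible and $O=Px$.*

*i) If $p\in P$ and $pA(x,\lambda)$ meets $A(px,\lambda')$, then $(x,\lambda)\sim(px,\lambda')$.*

*ii) For every $y$ in a dense subset of $O$, the pair $(x,\lambda)$ is linked to some pair $(y,\lambda')$.*

*Proof:* For $y\in O$ let $H_y$ be the identity component of the image of $P_y$ in $M=P/P_u$. As $y$ varies, these groups run through a conjugacy class in $M$. Put
$$E_y=\{\xi\in T^*_{X,y}\mid\mu(\xi)\in\mathfrak p\},$$
and let $\bar\mu(\xi)$ be the $\mathfrak m$-component of $\mu(\xi)$. The map $\bar\mu$ is $P$-equivariant and linear on each $E_y$. A linear form on $\mathfrak p$ comes from a covector at $y$ exactly when it vanishes on $\mathfrak p_y$. Taking orthogonal complements in $\mathfrak m$, we get for all $\nu\in\mathfrak t^*$

$$\bar\mu(E_y)=\mathfrak h_y^\perp,\qquad A(y,\nu)=\{\xi\in E_y\mid\bar\mu(\xi)\in\nu+\mathbb Ce_+\},\tag{4.1}$$

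$$\nu\in\mathfrak a^*_y\iff\nu\perp\mathfrak h_y\cap\mathfrak b.\tag{4.2}$$

*Case 1: the groups $H_y$ are tori.* Choose $z\in O$ with $H_z\subseteq T$. Then $\mathfrak h_z^\perp=\mathfrak c\oplus\mathbb Ce_+\oplus\mathbb Ce_-$ for a subspace $\mathfrak c\subseteq\mathfrak t$.

A fiber of $\mathfrak m\to\mathfrak m/\!/M=\mathfrak t^*/\langle s\rangle$ is given by fixing the central component and the value $c$ of the invariant quadratic form $\kappa$. After scaling $e_-$, its intersection with $\mathfrak h_z^\perp$ is

$$\{t+c_+e_++c_-e_-\mid t\in S,\ c_+c_-=c-\kappa(t)\},\tag{4.3}$$

where $S\subseteq\mathfrak c$ is an affine subspace or empty. This set is connected: for fixed $t$ it is a connected conic, and all these conics meet the copy of $S$ given by $c_+=1$. Its preimage under the linear surjection $E_z\to\mathfrak h_z^\perp$ is connected too, and so lies in one component.

Now $p^{-1}A(pz,\nu)$ lies in this preimage, taken for the fiber through $\nu$. Hence, for admissible $(y,\nu)$ with $y\in O$, the component $[y,\nu]$ depends only on $\{\nu,s\nu\}$. As $\Theta$ commutes with $s$, we obtain

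$$(x,\lambda)\sim(y,\lambda')\quad\text{whenever $(y,\lambda')$ is admissible, $y\in O$, and $\lambda'\in\{\lambda,s\lambda\}$.}\tag{4.4}$$

Under the hypothesis of *i)*, $\lambda$ and $\lambda'$ have the same image in $\mathfrak m/\!/M$. So (4.4) proves *i)*.

For *ii)*, take $y=pz$ with $p\notin B\cup Bs$. Such points are dense in $O$. An element of $\mathfrak t$ which is not central in $\mathfrak m$ lies in only two Borel subalgebras of $\mathfrak m$. Hence $\mathfrak h_y\cap\mathfrak b$ is central in $\mathfrak m$, and is therefore contained in $\mathfrak h_x\cap\mathfrak b$. By (4.2) the pair $(y,\lambda)$ is admissible, and (4.4) applies.

*Case 2: the groups $H_y$ are not tori.* Then they contain non-trivial unipotent elements, so we can choose $z\in O$ with $e_+\in\mathfrak h_z$. This gives $\bar\mu(E_z)\subseteq\mathfrak t+\mathbb Ce_+$. Put $w_p=1$ for $p\in B$ and $w_p=s$ for $p\in BsB$. We claim that

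$$p^{-1}A(pz,\nu)\subseteq A(z,w_p\nu)\quad\text{for all }p\in P,\ \nu\in\mathfrak t^*.\tag{4.5}$$

This is clear for $p\in B$. Let $p=bsb'$ and $\xi\in A(pz,\nu)$. The covector $s^{-1}b^{-1}\xi=b'p^{-1}\xi$ is mapped by $\bar\mu$ into both $s\nu+\mathbb Ce_-$ and $\mathfrak t+\mathbb Ce_+$. So it is mapped to $s\nu$, and (4.5) follows. Applying (4.5) to all $\theta\nu$, we find that every admissible pair $(pz,\nu)$ satisfies

$$(pz,\nu)\sim(z,w_p\nu).\tag{4.6}$$

For *i)*, write $x=p_1z$ and $p_2=pp_1$. Let $\xi\in A(x,\lambda)$ with $p\xi\in A(px,\lambda')$. By (4.5), the covector $p_1^{-1}\xi=p_2^{-1}p\xi$ lies in both $A(z,w_{p_1}\lambda)$ and $A(z,w_{p_2}\lambda')$. Thus $w_{p_1}\lambda=w_{p_2}\lambda'$, and (4.6) gives the assertion.

For *ii)*, we may assume $x=z$ by (4.6). A subalgebra of $\mathfrak m$ containing $e_+$ either lies in $\mathfrak b$ or contains $e_-$. In both cases (4.2) gives $\lambda\in\mathfrak h_z^\perp$. So there is $\xi\in E_z$ with $\bar\mu(\xi)=\lambda$. Then $s\xi\in A(sz,s\lambda)$, and $(z,\lambda)\sim(sz,s\lambda)$ by *i)*. The same argument works for every point of $Bz$ in place of $z$. With (3.2) we conclude that $(z,\lambda)\sim(y,s\lambda)$ for all $y$ in the dense subset $BsBz$ of $O$. ∎

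## 5. Linked pairs: the general case

Both parts of Lemma 4.1 have global versions.

**5.1. Proposition.** *If $g\in G$ and $gA(x,\lambda)$ meets $A(gx,\lambda')$, then $(x,\lambda)\sim(gx,\lambda')$.*

*Proof:* By the Bruhat decomposition and (3.2) we may assume $g=s_l\cdots s_1$, where the $s_i$ represent simple reflections and the word is reduced. Put $g_i=s_i\cdots s_1$. A positive root which $g$ keeps positive is kept positive by every $g_i$. Hence $\mathfrak b\cap g^{-1}\mathfrak b\subseteq g_i^{-1}\mathfrak b$.

Let $\xi\in A(x,\lambda)$ with $g\xi\in A(gx,\lambda')$. Then $\mu(\xi)\in\mathfrak b\cap g^{-1}\mathfrak b$. So each $g_i\xi$ lies in some $A(g_ix,\lambda_i)$, with $\lambda_0=\lambda$ and $\lambda_l=\lambda'$. Consecutive pairs $(g_ix,\lambda_i)$ are linked by Lemma 4.1 *i)*. ∎

**5.2. Proposition.** *Every admissible pair $(x,\lambda)$ is linked to a pair $(x',\nu)$ with $x'\in X_0$.*

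*Proof:* Let $Y=Gx$. Let $\Omega$ be the set of $y\in Y$ such that $(x,\lambda)$ is linked to some pair $(y,\nu)$. It is $B$-stable by (3.2). By Lemma 4.1 *ii)*, $P\Omega\subseteq\overline\Omega$ for each of the groups $P$ of §4. These groups and $B$ generate $G$. So $\overline\Omega$ is $G$-stable, and $\Omega$ is dense in $Y$.

By Lemma 2.1 *ii)* there are eigenfunctions $f_1,\dots,f_r$ on $X$ which restrict to eigenfunctions on $Y$ and whose weights $\chi_i$ form a basis of $\mathfrak a^*_Y$. Let $X_1\subseteq X$ be the open set where all $f_i$ are regular and non-zero. It meets $Y$. For $\nu=\sum c_i\chi_i$, the form

$$\omega_\nu=\sum c_i\,\frac{df_i}{f_i}\tag{5.1}$$

is a section of $Z$ over $X_1$ with $\omega_\nu(x')\in A(x',\nu)$. Its image is connected, so $[x',\nu]$ is independent of $x'\in X_1$. This holds for all $\nu\in\mathfrak a^*_Y$. Therefore $(y,\nu)\sim(x',\nu)$ for all $y,x'\in X_1$ and $\nu\in\mathfrak a^*_Y$.

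Now choose $y\in\Omega\cap Y_0\cap X_1$ and $x'\in X_0\cap X_1$. Then $(x,\lambda)\sim(y,\nu)$ for some $\nu\in\mathfrak a^*_y=\mathfrak a^*_Y$, and $(y,\nu)\sim(x',\nu)$. ∎

## 6. The proof of the connectedness theorem

By Proposition 5.2, every component has the form $[\nu]$ with $\nu\in\mathfrak a^*$. Let $\pi(\nu)\in L$ be the value of $\psi$ on $[\nu]$. The next statement is due to Knop [Kn1, §6] and serves to define $W_X$. At this point it has a quick proof.

**6.1. Lemma.** *The map $\pi$ induces an isomorphism $\mathfrak a^*/W_X\cong L$, where $W_X\subseteq GL(\mathfrak a^*)$ is a group consisting of restrictions of elements of $W$.*

*Proof:* Fix $x\in X_0$ and a linear map $\sigma:\mathfrak a^*\to T^*_{X,x}$ with $\sigma(\nu)\in A(x,\nu)$. Then $\pi=\psi\sigma$ is a morphism. It is finite, because $\eta\pi$ is the natural map $\mathfrak a^*\to\mathfrak t^*/W$. Its image $\psi(Z)$ is dense, so it is surjective.

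Let $N\subseteq GL(\mathfrak a^*)$ be induced by the stabilizer of $\mathfrak a^*$ in $W$. For general $\nu\in\mathfrak a^*$ we have $W\nu\cap\mathfrak a^*=N\nu$. Thus $\mathfrak a^*/N$ is birational to its image in $\mathfrak t^*/W$, and
$$\mathbb C(\mathfrak a^*)^N\subseteq\mathbb C(L)\subseteq\mathbb C(\mathfrak a^*).$$
By Galois theory, $\mathbb C(L)$ is the fixed field of a subgroup $W_X\subseteq N$. The finite birational morphism $\mathfrak a^*/W_X\to L$ is an isomorphism since $L$ is normal. ∎

So the fiber $\psi^{-1}(\pi(\nu))$ is the union of the components $[w\nu]$ with $w\in W_X$. Theorem 1.1 therefore follows from:

**6.2. Proposition.** *We have $[w\nu]=[\nu]$ for all $w\in W_X$ and all $\nu\in\mathfrak a^*$.*

*Proof:* Since $Z=G\mu^{-1}(\mathfrak b)$, there is an irreducible component $\Lambda$ of $\mu^{-1}(\mathfrak b)$ with $G\Lambda$ dense in $Z$. The closure $Y$ of its image in $X$ is irreducible and $B$-stable. Replace $\Lambda$ by its dense open part lying over $Y_0$.

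Take $y_0\in Y_0$ and a generator $\lambda_0$ of $\mathfrak a^*_Y$. By Proposition 5.2 there are $x\in X_0$ and $v\in W$ with $(y_0,\lambda_0)\sim(x,v\lambda_0)$. Applying $\Theta$ and Lemma 2.1 *i)*, we get $v\mathfrak a^*_Y\subseteq\mathfrak a^*$ and

$$[y,\lambda]=[v\lambda]\quad\text{for all }y\in Y_0,\ \lambda\in\mathfrak a^*_Y.\tag{6.1}$$

Define a morphism $\tau:\Lambda\to\mathfrak a^*$ by $\tau(\xi)=v\lambda$ for $\xi\in A(y,\lambda)$. Then $\psi|_\Lambda=\pi\tau$ by (6.1). Consider the irreducible constructible set

$$F=\{(g\xi,\tau(\xi))\mid g\in G,\ \xi\in\Lambda\}\subseteq Z\times\mathfrak a^*.$$

Its fiber over $\nu\in\mathfrak a^*$ is $F_\nu=G\tau^{-1}(\nu)\subseteq\psi^{-1}(\pi(\nu))$. The set $F$ dominates $Z$, so $\dim F\ge\dim Z$. It therefore also dominates $L$, and hence $\mathfrak a^*$, because $\pi$ is finite. For general $\nu$ it follows that $\dim F_\nu\ge\dim Z-\dim L$. Thus $F_\nu$ contains a dense open subset of the irreducible variety $\psi^{-1}(\pi(\nu))$.

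Let $w\in W_X$. Generators are dense, so we can choose a generator $\nu$ of $\mathfrak a^*$ such that the last conclusion holds for both $\nu$ and $w\nu$. As $\pi(w\nu)=\pi(\nu)$, the sets $F_\nu$ and $F_{w\nu}$ intersect. So there are $g\in G$ and $y\in Y_0$ with $gy\in Y_0$ such that $gA(y,v^{-1}\nu)$ meets $A(gy,v^{-1}w\nu)$. These two pairs are linked by Proposition 5.1. Using (6.1), and the fact that $\Theta$ commutes with $v$ and $w$, we obtain

$$[\theta\nu]=[y,\theta v^{-1}\nu]=[gy,\theta v^{-1}w\nu]=[w\theta\nu]\quad\text{for all }\theta\in\Theta.$$

Since $\Theta\nu=\mathfrak a^*$, this proves the proposition, and with it Theorem 1.1. ∎
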